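\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm,esint}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}{Lemma}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\RR}{\mathbb{R}^2}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{The non-differentiability sets of potentials\\ of finite measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a planar set is the set of points at which some Lipschitz subharmonic function is not differentiable if and only if it is a $G_{\delta\sigma}$ of zero continuous analytic capacity. The same condition describes the sets of non-Lebesgue points of Cauchy integrals of finite measures. For compact sets this solves a problem of Cuf\'i, Ponce and Verdera. In $\RN$, $N\ge3$, we show that a Borel set lies in the non-differentiability set of a Newtonian potential if and only if it has zero $C^1$ harmonic capacity, and that each closed set of this kind is exactly a non-differentiability set. As an application, the divergence sets of principal value Cauchy integrals are identified as the $G_{\delta\sigma}$ sets of zero analytic capacity.
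\end{abstract}

\section{Introduction}

Let $\mu$ be a finite Radon measure in $\RN$, $N\ge2$, and set
$$
R\mu=K\star\mu,\qquad K(x)=\frac{x}{|x|^N}.
$$
The field $R\mu$ is the gradient of a Newtonian potential $u_\mu$ (a logarithmic potential if $N=2$), which is subharmonic when $\mu\ge0$. In the plane $R\mu$ is the complex conjugate of the Cauchy integral of $\mu$. We write $\cE(\mu)$ for the set of points that are not Lebesgue points of $R\mu$. If $\mu\ge0$, this is the set where $u_\mu$ is not differentiable in the $L^1$ sense. If in addition $R\mu$ is bounded, it is the set where the Lipschitz function $u_\mu$ is not differentiable in the ordinary sense. Our aim is to find out which sets arise in this way.

Two capacities are relevant. Let $\cL$ be the class of finite positive measures $\nu$ with $\|R\nu\|_\infty\le1$. For $E\subset\RN$ put
$$
\kappa(E)=\sup\{\|\nu\|:\ \nu\in\cL,\ \spt\nu \text{ is a compact subset of } E\},
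$$
and define $\kappa_c(E)$ in the same way, requiring also that $R\nu$ be continuous. By theorems of Tolsa \cite{T1,T2}, Volberg \cite{Vo}, and Ruiz de Villa and Tolsa \cite{RT}, $\kappa$ is comparable to Lipschitz harmonic capacity and $\kappa_c$ to $C^1$ harmonic capacity. In the plane they are comparable to analytic capacity and to continuous analytic capacity, respectively.

\begin{theoremA}
For a set $E\subset\RR$ the following are equivalent.
\begin{enumerate}
\item[(i)] $E$ is a $G_{\delta\sigma}$ set of zero continuous analytic capacity.
\item[(ii)] There is a Lipschitz subharmonic function on $\RR$ which is differentiable at every point outside $E$ and at no point of $E$.
\item[(iii)] $E$ is the set of non-Lebesgue points of the Cauchy integral of a finite complex measure.
\end{enumerate}
The measure in (iii) can be chosen positive and with bounded Cauchy integral.
\end{theoremA}

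The differentiability of potentials of measures at almost every point has been studied in \cite{H,ABC,APR,V}, for kernels of the size of $K$. Newtonian potentials are one degree smoother, and their exceptional sets are much thinner. Cuf\'i and Verdera \cite{CV} proved, for $N\ge3$, that $u_\mu$ is differentiable in the capacity sense outside a set of zero $C^1$ harmonic capacity. Cuf\'i, Ponce and Verdera \cite{CPV} showed that $\kappa_c(\cE(\mu))=0$, also when $N=2$. They asked whether each compact planar set of zero continuous analytic capacity is the set of non-Lebesgue points of the Cauchy integral of some finite measure. They also found that the obvious candidate fails: if the natural measure of a corner Cantor set has zero linear density, then its Cauchy integral has Lebesgue points on the set. Theorem A answers their question in the affirmative.

The model for Theorem A is Zahorski's theorem \cite{Z}, according to which the non-differentiability sets of Lipschitz functions on the line are the $G_{\delta\sigma}$ sets of measure zero. That statement breaks down for real Lipschitz functions in the plane, by work of Preiss \cite{P}. Theorem A restores it in the subharmonic class, with capacity in place of measure. Since the vanishing of continuous analytic capacity is a bilipschitz invariant \cite{T3}, so is each of the properties (ii) and (iii).

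Our second result is the converse of the theorem of Cuf\'i and Verdera.

\begin{theoremB}
Let $E\subset\RN$ be a Borel set, $N\ge3$. There exists a finite positive measure $\mu$ with $E\subset\cE(\mu)$ if and only if $E$ has zero $C^1$ harmonic capacity. In that case, if $E$ is closed, $\mu$ can be chosen so that $E=\cE(\mu)$.
\end{theoremB}

Differentiability in the capacity sense implies differentiability in the $L^1$ sense. Hence the null sets of $C^1$ harmonic capacity cannot be replaced in \cite{CV} by any smaller class of Borel sets. Theorem B is less precise than Theorem A, and it has to be. As we show at the end of section 5, for $N\ge3$ the potential cannot always be taken Lipschitz, and some $F_\sigma$ sets of zero capacity are not of the form $\cE(\mu)$ with $\mu\ge0$. We do not obtain an exact description of the non-closed sets $\cE(\mu)$ in these dimensions.

In both theorems the difficulty is that one has to control a singular integral at every point of a set on which nothing is known except that a capacity vanishes. Constructions which succeed on different parts of the set may cancel when they are added. We overcome this by means of two extremal measures attached to an open set $G$, both of mass at most $C\kappa(G)$. In the plane duality provides a positive measure whose field is bounded and equals a prescribed unit vector on $G$. For $N\ge3$ a Perron type construction provides a Lipschitz potential which solves the eikonal equation in $G$.

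Section 2 collects known facts. In section 3 we build the extremal measures and use them to analyze sets of zero capacity. Theorems A and B are proved in sections 4 and 5. Section 6 contains the application to principal values.

Throughout, $n=N-1$, $\mathcal H^n$ is $n$-dimensional Hausdorff measure, and $\fint$ denotes an average with respect to Lebesgue measure. The letters $c$ and $C$ stand for positive constants depending only on $N$, not necessarily the same in different places.

\section{Lebesgue points and capacity}

For a finite measure $\mu$ set
$$
R_r\mu(a)=\int_{|a-y|\ge r}K(a-y)\,d\mu(y),\qquad
T\mu(a)=\sup_{r>0}\fint_{B(a,r)}|R\mu|,
$$
and, if $\mu\ge0$, let $\Theta^*(\mu,a)=\limsup_{r\to0}r^{-n}\mu(B(a,r))$. The operator $T$ is sublinear and $T\mu$ is lower semicontinuous. Splitting $\mu$ into its parts inside and outside $B(a,2r)$ one gets
\begin{align}
\fint_{B(a,r)}|R\mu|&\le C\int\frac{d|\mu|(y)}{(r+|y-a|)^{n}},\label{size}\\
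\fint_{B(a,r)}|R\mu-R_{2r}\mu(a)|&\le C\int\frac{r\,d|\mu|(y)}{(r+|y-a|)^{n+1}}.\label{osc}
\end{align}
The divergence of $R\mu$ is a constant multiple of $\mu$, and $K$ is harmonic off the origin. Hence, for $\mu\ge0$ and any vector $v$,
\begin{align}
\frac{\mu(B(a,r))}{r^n}&\le C\fint_{B(a,2r)}|R\mu-v|,\label{dens}\\
\Big|\fint_{B(a,r)}R\mu-R_r\mu(a)\Big|&\le \frac{\mu(B(a,r))}{r^n}.\label{mean}
\end{align}

\begin{lemma}\label{leb}
For $\mu\ge0$ the following are equivalent.
\begin{enumerate}
\item[(a)] $a\notin\cE(\mu)$.
\item[(b)] $\Theta^*(\mu,a)=0$ and $R_r\mu(a)$ has a limit as $r\to0$.
\item[(c)] $u_\mu$ is differentiable at $a$ in the $L^1$ sense, that is, $\fint_{B(a,r)}|u_\mu-\ell|=o(r)$ for some affine function $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence of (a) and (b) is \cite[Theorem 1.1]{CPV}, and follows from \eqref{osc}, \eqref{dens} and \eqref{mean}. Poincar\'e's inequality on the balls $B(a,2^{-k})$ shows that (a) implies (c). Assume (c), and let $\varphi_r$ be a smooth bump of integral one adapted to $B(a,r)$. Integration by parts gives $r\int\varphi_r\,d\mu\to0$ and $\int\varphi_r R\mu\to\nabla\ell$. Now (b) follows from \eqref{osc}.
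\end{proof}

For a Lipschitz function, (c) amounts to ordinary differentiability. Two more elementary remarks will be used repeatedly. First, if $\sum\|\mu_k\|<\infty$, then by dominated convergence
\begin{equation}\label{sum}
a\notin\bigcup_k\cE(\mu_k)\ \text{ and }\ \sum_kT\mu_k(a)<\infty
\quad\Longrightarrow\quad a\notin\cE\Big(\sum_k\mu_k\Big).
\end{equation}
Second, if $\mu_j\to\mu$ weakly, by which we always mean in the dual of $C_0(\RN)$, then $R\mu_j\to R\mu$ in $L^1_{\rm loc}$. Indeed, $K$ is the sum of a function in $C_0$ and a function of arbitrarily small $L^1$ norm.

We shall use the following known results.

\begin{enumerate}
\item[(F1)] Call a finite positive measure $\nu$ \emph{admissible} if $\nu(B(x,r))\le r^n$ for all balls and the operators $f\mapsto R_r(f\nu)$, $r>0$, have norm at most $1$ on $L^2(\nu)$. If $\nu\in\cL$, then $c\nu$ is admissible. If $\nu$ is admissible, then $\nu(\{\sup_r|R_r\mu|>t\})\le C\|\mu\|/t$ for all finite $\mu$ and $t>0$, and for each compact $F$ there is $\sigma\in\cL$ with $\sigma\le\nu|_F$ and $\|\sigma\|\ge c\,\nu(F)$. This is non-doubling Calder\'on--Zygmund theory combined with the Davie--{\O}ksendal duality argument. See \cite{NTV1,NTV2,Vo} and \cite[Chapters 2--4]{Tb}.

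\item[(F2)] If $\nu\in\cL$, $F$ is compact, $\nu(F)>0$ and $\Theta^*(\nu,\cdot)=0$ on $F$, then $\kappa_c(F)>0$ \cite{T2,RT}.

\item[(F3)] For $N=2$, the analytic capacity of a compact set $F$ satisfies $\gamma(F)\le C\kappa(F)$ \cite{T1}.

\item[(F4)] Let $N=2$ and let $c(x,y,z)$ be the inverse of the radius of the circle through $x,y,z$. If $\nu\in\cL$, then $\iiint c(x,y,z)^2\,d\nu\,d\nu\,d\nu<\infty$. Conversely, if $\nu(B(x,r))\le r$ for all discs and $\iint c(x,y,z)^2\,d\nu(y)\,d\nu(z)\le1$ for $\nu$-almost all $x$, then $\nu/C$ is admissible. This comes from the identity of Melnikov and Verdera \cite{MV} and the $T1$ theorem, see \cite[Chapter 3]{Tb}.
\end{enumerate}

By (F1), for Borel sets $E$ and $E_k$,
\begin{equation}\label{semi}
\nu(E)\le C\kappa(E)\quad(\nu\in\cL),\qquad\text{and so}\qquad
\kappa\Big(\bigcup_kE_k\Big)\le C\sum_k\kappa(E_k).
\end{equation}
By \eqref{osc}, $T\mu(a)\le\sup_r|R_r\mu(a)|+C\sup_r r^{-n}|\mu|(B(a,r))$. Thus (F1) and Vitali's covering lemma yield
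\begin{equation}\label{weak}
\kappa(\{T\mu\ge t\})\le C\,\frac{\|\mu\|}{t},\qquad t>0.
\end{equation}
A ball of radius $r$ has capacity $cr^n$. By weak compactness, the capacity $\kappa$ of a compact set is the infimum of the capacities of its open neighbourhoods.

The necessity parts of our theorems are due to \cite{CV,CPV}. We recall the short argument.

\begin{lemma}\label{nec}
The non-Lebesgue points of a locally integrable function form a $G_{\delta\sigma}$ set. If $\mu$ is a finite measure, and $\nu\in\cL$ is compactly supported with $R\nu$ continuous, then $\nu(\cE(\mu))=0$. In particular $\kappa_c(\cE(\mu))=0$.
\end{lemma}

\begin{proof}
The non-Lebesgue points of $f$ are those at which
$$
\omega f(a)=\limsup_{r,\rho\to0}\fint_{B(a,r)}\fint_{B(a,\rho)}|f(x)-f(y)|\,dx\,dy
$$
is positive. The double average is continuous in $a$, so each set $\{\omega f\ge1/k\}$ is a $G_\delta$.

Let $\psi\in C_c^\infty$. The kernel $(\psi(y)-\psi(x))K(x-y)$ is $O(|x-y|^{1-n})$ and $\nu(B(x,r))\le Cr^n$, so $R(\psi\nu)-\psi R\nu$ is continuous. Hence $R(\psi\nu)$ is continuous. It follows that $\nu(\cE(\mu'))=0$ whenever $\mu'=\psi\nu+\lambda$ with $\lambda$ supported on a compact $\nu$-null set. These measures $\mu'$ are dense in total variation, and $\omega R\mu\le2T(\mu-\mu')$ holds $\nu$-almost everywhere. Apply \eqref{semi} and \eqref{weak}.
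\end{proof}

\section{Sets of zero capacity}

We begin with the two extremal measures. The first is a relative of the Garabedian function, with the extra features that the measure is positive and its field is bounded.

\begin{lemma}\label{gar}
Let $G\subset\RR$ be a non-empty bounded open set and $e$ a unit vector. There is a positive measure $\mu$ supported in $G^c$ such that
$$
\|\mu\|\le C\kappa(G),\qquad \|R\mu\|_\infty\le C,\qquad R\mu=e\ \text{ on }G.
$$
\end{lemma}

\begin{proof}
For a constant $A$ to be fixed, let $\mathcal M$ be the set of positive measures on $G^c$ with $\|\mu\|\le A\kappa(G)$ and $\|R\mu\|_\infty\le A$. This set is convex and weakly compact, and $\mu\mapsto R\mu(x)$ is continuous on it for each $x\in G$. It is therefore enough to solve $R\mu(x_j)=e$ in $\mathcal M$ for finitely many points $x_j\in G$. By the separation theorem, we only need to find, for given vectors $g_j$, a measure $\mu\in\mathcal M$ with
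\begin{equation}\label{dual}
\sum_jg_j\cdot R\mu(x_j)\ge\Big|\sum_jg_j\Big|.
\end{equation}
If $\sum g_j=0$ take $\mu=0$. Otherwise normalize so that $|\sum g_j|=1$. In complex notation the left side of \eqref{dual} is $\int\operatorname{Re}f\,d\mu$, where
$$
f(y)=\sum_j\frac{g_j}{x_j-y}.
$$
For $t>0$ let $F$ be the compact set consisting of the $x_j$ and of the points where $\operatorname{Re}f\ge t$. Off $F$ the function $f/(2t-f)$ is analytic and bounded by $1$, and its derivative at infinity has modulus $1/(2t)$. By (F3) and \eqref{semi},
$$
\frac1{2t}\le\gamma(F)\le C\big(\kappa(F\setminus G)+\kappa(G)\big).
$$
Take $t=c_1/\kappa(G)$, with $c_1$ a constant so small that this forces $\kappa(F\setminus G)>\kappa(G)$. Then there is $\nu\in\cL$ supported in $F\setminus G$ with $\|\nu\|=\kappa(G)$, and $\int\operatorname{Re}f\,d\nu\ge c_1$. So \eqref{dual} holds with $A=1/c_1$ and $\mu=A\nu$.
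\end{proof}

In higher dimensions we prescribe the size of the field, but not its direction.

\begin{lemma}\label{eik}
Let $N\ge3$ and let $G\subset\RN$ be open with $\kappa(G)<\infty$. There is $\mu\in\cL$, a weak limit of measures in $\cL$ with compact support in $G$, such that
\begin{equation}\label{slope}
\fint_B|R\mu|\ge c\qquad\text{for every ball }B\subset G.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find, for each compact $F$, a measure $\mu\in\cL$ supported in $F$ which satisfies \eqref{slope} for the balls $B\subset F$. One then lets $F$ exhaust $G$ and takes a weak limit, which is possible because $\|\mu\|\le\kappa(G)$.

Suppose $F\subset B(0,\rho)$. Let $\mathcal F$ be the family of $1$-Lipschitz functions on $\RN$ which are subharmonic off $F$ and vanish at infinity. If $f\in\mathcal F$ and $M=\sup f$, the maximum principle gives $f(x)\le M(\rho/|x|)^{N-2}$. So $f\le M/2$ for $|x|\ge2\rho$, whence $M\le M/2+2\rho$. Thus every $f\in\mathcal F$ lies below the superharmonic function
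$$
h(x)=4\rho\,\min\{1,(\rho/|x|)^{N-2}\}.
$$
Consequently $U=\sup_{f\in\mathcal F}f$ satisfies $0\le U\le h$ and belongs to $\mathcal F$.

We claim that $U$ is superharmonic. Let $V$ be the infimum of the continuous superharmonic majorants of $U$, so that $U\le V\le h$. If $v$ is such a majorant, then so is $v(\cdot+z)+|z|$ for each $z$, because $U$ is $1$-Lipschitz. Therefore $V$ is $1$-Lipschitz. The super-mean value inequality passes to the infimum, so $V$ is superharmonic. The Poisson modification of $V$ in a ball whose closure misses $F$ still majorizes $U$, since $U$ is subharmonic there. Hence $V$ is harmonic off $F$. But then $V\in\mathcal F$, and so $V=U$. By the Riesz decomposition theorem, $\nabla U=-R\mu$ for some $\mu\in\cL$ supported in $F$.

Let $B=B(x,r)\subset F$ be an open ball. The function
$$
\widetilde U(y)=\min_{z\notin B}\big(U(z)+|y-z|\big)
$$
is $1$-Lipschitz, majorizes $U$, and agrees with $U$ off $B$. It belongs to $\mathcal F$, so $\widetilde U=U$. Thus $U$ decreases at unit rate along a segment from $x$ to the complement of $B$, and $U(z)=U(x)-r$ for some $z\in\partial B$. As $U$ is $1$-Lipschitz, $\fint_B|U-b|\ge cr$ for every constant $b$. Poincar\'e's inequality gives \eqref{slope}.
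\end{proof}

Lemmas \ref{gar} and \ref{eik} have a common consequence, valid for all $N\ge2$: for each bounded open set $G$ there is $\mu\ge0$ with
\begin{equation}\label{big}
\|\mu\|\le C\kappa(G)\qquad\text{and}\qquad T\mu\ge1\ \text{ on }G.
\end{equation}

The lemmas apply to open sets, whereas our hypotheses concern inner capacity. The next result bridges the gap. Its proof runs Choquet's capacitability argument (see \cite[Section 30]{Ke}) for an auxiliary set function.

\begin{lemma}\label{outer}
A Borel set $E$ with $\kappa(E)=0$ is contained in open sets of arbitrarily small capacity $\kappa$.
\end{lemma}

\begin{proof}
By \eqref{semi} we may assume that $E$ is bounded. Set
$$
\Lambda(A)=\lim_{\delta\to0}\ \inf\Big\{\sum_i\kappa(G_i):\ A\subset\bigcup_iG_i,\ G_i\text{ open},\ \operatorname{diam}G_i\le\delta\Big\}.
$$
This is Carath\'eodory's construction, so $\Lambda$ is a Borel regular measure. It vanishes on each compact subset of $E$, as one sees by cutting that set into finitely many small compact pieces. A subset of $E$ of finite $\Lambda$ measure lies in a Borel subset of $E$ of finite $\Lambda$ measure, and finite Borel measures are inner regular. Hence
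\begin{equation}\label{zero}
Z\subset E,\quad\Lambda(Z)<\infty\quad\Longrightarrow\quad\Lambda(Z)=0.
\end{equation}

\emph{Claim. If $\mu_j\ge0$, $\|\mu_j\|\le m$ and $\mu_j\to\mu$ weakly, then $\liminf_jT\mu_j\le T\mu$ at $\Lambda$-almost every point of $E$.}

By \eqref{zero} it is enough to show, for fixed $\eta>0$ and $J$, that
$$
Z=\{x\in E:\ T\mu_j(x)>T\mu(x)+3\eta\ \text{ for all }j\ge J\}
$$
has finite $\Lambda$ measure. Take a grid of cubes $Q$ of side $\delta$. On $2Q$ the field $R(\mu_j|_{(3Q)^c})$ has Lipschitz constant at most $Cm\delta^{-N}$. Choose $\rho<\delta/2$, independent of $j$ and $Q$, so that this field oscillates by at most $\eta$ on $B(x,\rho)$ for $x\in Q$. By \eqref{size} and convergence in $L^1_{\rm loc}$, there is $j\ge J$ such that
$$
\fint_{B(x,r)}|R\mu_j|\le T\mu(x)+\eta,\qquad x\in E,\ r\ge\rho.
$$
If $x\in Z\cap Q$, there must then be $r<\rho$ with
$$
2\eta<\fint_{B(x,r)}|R\mu_j|-\fint_{B(x,\rho)}|R\mu_j|\le2\,T(\mu_j|_{3Q})(x)+\eta.
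$$
So $Z$ is covered by the open sets $\operatorname{int}(2Q)\cap\{T(\mu_j|_{3Q})>\eta/2\}$. By \eqref{weak} their capacities add up to at most $Cm/\eta$. Letting $\delta\to0$ we obtain the claim.

For $A\subset E$ define
$$
\Psi(A)=\inf\{\|\mu\|:\ \mu\ge0,\ T\mu\ge1\ \ \Lambda\text{-almost everywhere on }A\}.
$$
The function $\Psi$ is monotone. By \eqref{big}, $\Psi(A)\le C\kappa(G)$ whenever $G\supset A$ is bounded and open. Moreover $\Psi(A_j)\uparrow\Psi(A)$ if $A_j\uparrow A$: take almost optimal measures for the $A_j$, pass to a weakly convergent subsequence and apply the claim.

Suppose that $\Psi(E)>b>0$. Write $E=f(\mathbb N^{\mathbb N})$ with $f$ continuous. By the property just proved we can select integers $m_1,m_2,\dots$ so that
$$
A_k=f(\{s:\ s_i\le m_i\text{ for }i\le k\})
$$
satisfies $\Psi(A_k)>b$ for all $k$. The set $F=f(\{s:\ s_i\le m_i\text{ for all }i\})$ is a compact subset of $E$, and a diagonal argument shows that each open neighbourhood of $F$ contains some $A_k$. All these neighbourhoods have capacity at least $b/C$. Hence $\kappa(F)>0$, a contradiction.

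Therefore $\Psi(E)=0$. For each $\ep>0$, the set $E$ is thus covered by a $\Lambda$-null set and an open set $\{T\mu>1/2\}$ with $\|\mu\|<\ep$. The lemma follows from \eqref{semi} and \eqref{weak}.
\end{proof}

Finally we reduce null sets for $\kappa_c$ to null sets for $\kappa$.

\begin{lemma}\label{dec}
Let $E$ be a Borel set with $\kappa_c(E)=0$. There are $\nu\in\cL$ with $\|\nu\|\le1$ and a $G_\delta$ set $H$ with $\kappa(H)=0$ such that $\cE(\nu)\subset E$ and $\Theta^*(\nu,\cdot)>0$ on $E\setminus H$.
\end{lemma}

\begin{proof}
We first show that a family $Y$ of pairwise singular non-zero measures in $\cL$, with compact supports in $E$, is countable. Suppose not. We may assume that all the supports lie in one closed ball $B$. The non-zero measures of $\cL$ concentrated on $E\cap B$ form a Borel subset $P$ of a weakly compact metrizable set. So $P$ carries a Polish topology finer than the weak one \cite[Theorem 13.1]{Ke}. After discarding countably many elements, $Y$ has no isolated points in this topology, and its closure $\overline Y$ is a perfect Polish space.

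Two measures $\lambda,\lambda'$ are mutually singular exactly when $\int g\,d\lambda+\int(1-g)\,d\lambda'$ can be made arbitrarily small with $g$ continuous and $0\le g\le1$. Hence the mutually singular pairs form a $G_\delta$ subset of $\overline Y\times\overline Y$, and this subset is dense. By Mycielski's theorem \cite[Theorem 19.1]{Ke}, $\overline Y$ contains a Cantor set of pairwise singular measures. Let $p$ be a non-atomic probability on it and put $\bar\lambda=\int\lambda\,dp(\lambda)$. Then $\bar\lambda\in\cL$ is non-zero and concentrated on $E$.

The set $A=\{\Theta^*(\bar\lambda,\cdot)>0\}$ has $\sigma$-finite $\mathcal H^n$ measure, and the measures in $\cL$ are absolutely continuous with respect to $\mathcal H^n$. So only countably many members of a pairwise singular family can charge $A$. It follows that $\bar\lambda(A)=0$. Now (F2) gives $\kappa_c(E)>0$, a contradiction.

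Take a maximal family $Y=\{\nu_k\}$, possibly empty, and let
$$
\nu=\sum_{k\ge1}\frac{2^{-k}\nu_k}{1+\|\nu_k\|}.
$$
By \eqref{sum}, $\cE(\nu)\subset E$. Let $E_0=\{x\in E:\Theta^*(\nu,x)=0\}$. By (F2), $\nu_k(E_0)=0$ for all $k$. A non-zero measure in $\cL$ with compact support in $E_0$ could therefore be added to $Y$, and so $\kappa(E_0)=0$. By Lemma \ref{outer}, $E_0$ lies in a $G_\delta$ set $H$ with $\kappa(H)=0$.
\end{proof}

\section{Proof of Theorem A}

In this section $N=2$. That (iii) implies (i) follows from Lemma \ref{nec}, applied to the real and imaginary parts of the measure. That (ii) implies (i) follows from Lemmas \ref{leb} and \ref{nec}, because in each disc a subharmonic function is the sum of some $u_\mu$ and a harmonic function. By Lemma \ref{leb}, it remains to construct, for $E$ as in (i), a finite positive measure $\mu$ with $R\mu$ bounded and $\cE(\mu)=E$.

We follow the plan of Zahorski's proof on the line. Its main ingredient is an approximately continuous function separating a null set from a closed set. Our substitute is Lemma \ref{sep}, a field with no exceptional points at all which is close to a given vector on a given null set. It will be a sum of continuous fields, and so we first need to cover null sets by compact sets.

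\begin{lemma}\label{cover}
Let $E$ be a Borel set with $\kappa(E)=0$. There are compact sets $Y_i$ with $\sum\kappa(Y_i)<\infty$ such that each point of $E$ belongs to infinitely many of them.
\end{lemma}

\begin{proof}
By Lemma \ref{outer}, $E\cap B(0,j)$ lies in a bounded open set of capacity less than $2^{-j}$. So it suffices to cover a bounded open set $G$ by compact sets $X_k$ with $\sum\kappa(X_k)\le C\kappa(G)$. Let $\mu$ be the measure of Lemma \ref{gar}.

\emph{Claim. If $0\le\lambda\le\mu$ and $t>0$, there are a measure $0\le\sigma\le\lambda$ and a compact set $X$ such that}
$$
\|\sigma\|\ge c_2\|\lambda\|,\qquad\kappa(X)\le C\|\lambda\|/t,\qquad|R\sigma|\le t\ \text{ on }G\setminus X.
$$
Here $c_2\in(0,1)$ is a constant. Let $\eta$ be a small constant and $A=\{\Theta^*(\lambda,\cdot)>\eta t\}$.

Case 1: $\lambda(A)\ge\|\lambda\|/2$. Take a compact set $F\subset A$ with $\lambda(F)\ge\|\lambda\|/4$ and put $\sigma=\lambda|_F$. By Vitali's lemma $F$ lies in a finite union $W$ of open discs whose radii add up to at most $3\|\lambda\|/(\eta t)$. The set
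$$
X=\overline W\cup\{x\notin W:\ |R\sigma(x)|\ge t\}
$$
is compact, and it has the required capacity by \eqref{semi} and \eqref{weak}.

Case 2: $\lambda(A)<\|\lambda\|/2$. By (F4) and Egorov's theorem, there are a compact set $F\subset\spt\lambda$ with $\lambda(F)\ge\|\lambda\|/4$ and a number $\rho>0$ such that, for $x\in F$ and $r\le\rho$,
$$
\lambda(B(x,r))\le2\eta t\,r,\qquad
\iint_{B(x,\rho)^2}c(x,y,z)^2\,d\lambda(y)\,d\lambda(z)\le(\eta t)^2.
$$
Choose finitely many disjoint compact sets $F_i\subset F$, of diameter less than $\rho$, with $\sum\lambda(F_i)\ge\|\lambda\|/8$. By (F4) the measures $\lambda|_{F_i}/(C_0\eta t)$ are admissible, where $C_0$ is a constant independent of $\eta$. We fix $\eta=1/(4C_0)$. Then (F1) provides positive measures $\sigma_i\le\lambda|_{F_i}$ with $\|\sigma_i\|\ge c\lambda(F_i)$ and $\|R\sigma_i\|_\infty\le t/4$. Put $\sigma=\sum\sigma_i$.

Take continuous functions $0\le\chi_i\le1$ with disjoint compact supports and $\chi_i=1$ near $F_i$. The field $g=\sum(1-\chi_i)R\sigma_i$ belongs to $C_0(\RR)$. The inequality $|g-R\sigma|\le t/4$ holds almost everywhere, and everywhere on $G$, where both fields are continuous. The set $X=\{|g|\ge3t/4\}$ is compact, and $|R\sigma|\le t$ on $G\setminus X$. Since $T\sigma\ge t/2$ on $X$, the claim follows from \eqref{weak}.

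Let $\theta=(1-c_2)^{1/2}$ and $t_k=(1-\theta)\theta^k/2$ for $k\ge0$. Starting from $\lambda_0=\mu$, apply the claim to $\lambda_k$ and $t_k$ to get $\sigma_k$ and $X_k$, and put $\lambda_{k+1}=\lambda_k-\sigma_k$. Then $\|\lambda_k\|\le\theta^{2k}\|\mu\|$, so that $\mu=\sum\sigma_k$ and $\sum\kappa(X_k)\le C\kappa(G)$. At a point $x\in G$ outside all the $X_k$ we would have $1=|R\mu(x)|\le\sum t_k=1/2$. Hence the $X_k$ cover $G$.
\end{proof}

Off $G$ the field of Lemma \ref{gar} may point anywhere. Averaging over nested sets confines it to a thin neighbourhood of the segment $[0,e]$.

\begin{lemma}\label{ramp}
For each $\delta>0$ there is $\ep(\delta)>0$ with the following property. If $X$ is compact, $\kappa(X)<\ep(\delta)$ and $e$ is a unit vector, then there are a positive measure $\mu$ with smooth density and a Lipschitz function $a:\RR\to[0,1]$ such that $a=1$ on $X$, $\|\mu\|\le\delta$, and
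$$
|R\mu-ae|\le\delta,\qquad T\mu\le Ca+\delta\qquad\text{on }\RR.
$$
\end{lemma}

\begin{proof}
Fix a large integer $m$, and set $X_1=X$ and $\ep_1=\ep(\delta)$. Given a compact set $X_i$ with $\kappa(X_i)<\ep_i$, apply Lemma \ref{gar} to a bounded neighbourhood of $X_i$ of capacity less than $\ep_i$. Convolve the resulting measure with a mollifier of small support. We get $\mu_i\ge0$ with smooth density such that $\|\mu_i\|\le C\ep_i$, $|R\mu_i|\le C$ and $R\mu_i=e$ on $X_i$. The field $R\mu_i$ is Lipschitz and vanishes at infinity, and the same is true of $T\mu_i$. Therefore
$$
X_{i+1}=\{T\mu_i\ge1/m\}
$$
is a compact set containing $X_i$. By \eqref{weak}, $\kappa(X_{i+1})<\ep_{i+1}:=Cm\ep_i$.

Put $\mu=m^{-1}\sum_{i=1}^m\mu_i$ and $b=m^{-1}\sum_{i=1}^m\chi_{X_i}$. If $x\in X_i$, then $R\mu_i(x)=e$. If $x\notin X_{i+1}$, then $|R\mu_i(x)|\le T\mu_i(x)<1/m$. For a given $x$ at most one index falls under neither case, and $T\mu_i\le C$ always. Hence
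$$
|R\mu-be|\le C/m,\qquad T\mu\le Cb+C/m.
$$
The Lipschitz function $a=\max\{0,\min\{1,e\cdot R\mu\}\}$ equals $1$ on $X$ and satisfies $|a-b|\le C/m$. Choose first $m$ large, and then $\ep(\delta)$ so small that $\|\mu\|\le\delta$.
\end{proof}

\begin{lemma}\label{sep}
Let $E$ be a Borel set with $\kappa(E)=0$, let $G\ne\RR$ be an open set containing $E$, let $e$ be a unit vector and $\delta>0$. There are a positive measure $\mu$ and a lower semicontinuous function $L:\RR\to[0,1]$ such that $L=1$ on $E$, $L=0$ off $G$, and
\begin{enumerate}
\item[(a)] $\cE(\mu)=\emptyset$;
\item[(b)] $|R\mu-Le|\le\delta$ almost everywhere;
\item[(c)] $T\mu\le CL+\delta$ everywhere;
\item[(d)] $\int\big(1+\dist(y,G^c)^{-1}\big)\,d\mu(y)\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the sets $Y_i$ of Lemma \ref{cover}. Fix Lipschitz functions $0\le\chi_k\le1$ with compact support in $G$ such that, at each point of $G$, $\chi_k=1$ for large $k$. Let $d_k=\dist(\spt\chi_k,G^c)$.

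We shall choose integers $i_1<i_2<\dots$ and numbers $\delta_k>0$. We let $\mu_k$ and $a_k$ be given by Lemma \ref{ramp} for the number $\delta_k$ and the set $X_k=\bigcup_{i_k\le i<i_{k+1}}Y_i$, and we define Lipschitz functions by
\begin{equation}\label{rec}
D_{-1}=D_0=1,\qquad\psi_k=\tfrac14\chi_kD_{k-2},\qquad D_k=D_{k-1}-\psi_ka_k.
\end{equation}
The choice is as follows. Once $\psi_k$ is known, put
$$
\delta_k=\frac{c_3\,2^{-k}\delta}{1+\Lip(\psi_k)+d_k^{-1}},
$$
with $c_3$ a small constant, and take $i_k$ so large that $\kappa(\bigcup_{i\ge i_k}Y_i)<\ep(\delta_k)$. This is not circular, thanks to the delay in \eqref{rec}. Indeed $\psi_k$ involves only $a_1,\dots,a_{k-2}$, and these depend only on the choices made up to $i_{k-1}$.

By induction, $0<D_{k-1}/2\le D_k\le D_{k-1}$, because $\psi_ka_k\le D_{k-2}/4\le D_{k-1}/2$. Moreover $D_k\le\frac34D_{k-1}$ wherever $\chi_k=a_k=1$, and at a point of $E$ this happens for infinitely many $k$. Hence
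$$
L=\sum_k\psi_ka_k=1-\lim_kD_k
$$
is lower semicontinuous, takes values in $[0,1]$, equals $1$ on $E$ and vanishes off $G$.

Put $\mu=\sum\psi_k\mu_k$. Property (d) is clear from $\|\mu_k\|\le\delta_k$. Since $|K(x)|=1/|x|$,
$$
|R(\psi_k\mu_k)-\psi_kR\mu_k|\le\Lip(\psi_k)\|\mu_k\|.
$$
By \eqref{size} we also have, for all $x$ and $r$,
$$
\fint_{B(x,r)}|\psi_k-\psi_k(x)|\,|R\mu_k|\le C\Lip(\psi_k)\|\mu_k\|.
$$
Therefore, if $c_3$ is small enough,
$$
|R(\psi_k\mu_k)-\psi_ka_ke|\le2^{-k}\delta,\qquad T(\psi_k\mu_k)\le C\psi_ka_k+2^{-k}\delta.
$$
Summing over $k$ we get (b) and (c). We also see that $\sum T(\psi_k\mu_k)$ is finite at every point. Each $R(\psi_k\mu_k)$ is continuous, so (a) follows from \eqref{sum}.
\end{proof}

We can now carry out the construction.

\medskip
\emph{Step 1: $E$ is a $G_\delta$ set with $\kappa(E)=0$.} Write $E=\bigcap_{j\ge1}O_j$ with $O_j\ne\RR$ open. Fix a unit vector $e$ and a small $\delta>0$, and put $\delta_j=2^{-j}\delta$. Start with $G_1=O_1$. Given $G_j\supset E$, let $\mu_j$ and $L_j$ be provided by Lemma \ref{sep} for $E$, $G_j$, the vector $(-1)^{j-1}e$ and the number $\delta_j$. Set
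$$
G_{j+1}=O_{j+1}\cap\{L_j>1-\delta_j\}.
$$
The sets $G_j$ are open and decrease to $E$. Let $\mu=\sum\mu_j$, so that $\|\mu\|\le\delta$.

We have $L_i>1-\delta_i$ on $G_{i+1}$ and $L_i=0$ off $G_i$. So the sum $\sum_{i\le j}(-1)^{i-1}L_i$ is everywhere within $\delta$ of the interval $[0,1]$. By (b), $\|R\mu\|_\infty\le1+2\delta$. For the same reason,
\begin{equation}\label{part}
\Big|\sum_{i\le j}R\mu_i-p_j\Big|\le2\delta\quad\text{almost everywhere on }G_{j+1},
\end{equation}
where $p_j=e$ for odd $j$ and $p_j=0$ for even $j$.

If $x\notin E$, then $L_j(x)=0$ for large $j$, and so $T\mu_j(x)\le\delta_j$ by (c). By (a) and \eqref{sum}, $x\notin\cE(\mu)$.

Let $x\in E$ and $r_j=\dist(x,G_{j+1}^c)$. Then $r_j\to0$, since $E$ contains no disc. For $i>j$ we have $\dist(y,G_i^c)\le r_j+|y-x|$. Thus \eqref{size} and (d) give $\fint_{B(x,r_j)}|R\mu_i|\le C\delta_i$. Together with \eqref{part}, this yields
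\begin{equation}\label{alt}
\fint_{B(x,r_j)}|R\mu-p_j|\le C\delta,\qquad j=1,2,\dots
\end{equation}
We take $\delta$ so small that the right side is at most $1/10$. Then $x\in\cE(\mu)$, and hence $\cE(\mu)=E$.

\medskip
\emph{Step 2: $E$ is a $G_\delta$ set with $\kappa_c(E)=0$.} Take $\nu$ and $H$ from Lemma \ref{dec}. Let $\mu$ be the measure of Step 1 for the $G_\delta$ set $E\cap H$, and put $\mu'=\mu+\nu/10$. Clearly $\cE(\mu')\subset E$. On $E\setminus H$ the measure $\mu'$ has positive upper density, so $E\setminus H\subset\cE(\mu')$ by Lemma \ref{leb}. If $x\in E\cap H$, then by \eqref{alt} the mean of $R\mu'$ on $B(x,r_j)$ is within $1/5$ of $p_j$, and so these means do not converge. Therefore $\cE(\mu')=E$. Note that $\|\mu'\|\le1$ and $\|R\mu'\|_\infty\le2$.

\medskip
\emph{Step 3: the general case.} A $G_{\delta\sigma}$ set is a countable union of pairwise disjoint $G_\delta$ sets. Indeed, a difference of two $G_\delta$ sets is the intersection of a $G_\delta$ with an $F_\sigma$, and an $F_\sigma$ is a countable disjoint union of differences of closed sets. Write $E=\bigcup_{k\ge1}E_k$ in this way. Let $\mu^k$ be the measure of Step 2 for $E_k$, and put $\mu=\sum2^{-k}\mu^k$. Then $\|R\mu\|_\infty\le2$. Since $T\mu^k\le2$, \eqref{sum} gives $\cE(\mu)\subset E$. If $x\in E_k$, then by \eqref{sum} $x$ is a Lebesgue point of $R(\mu-2^{-k}\mu^k)$. It is not a Lebesgue point of $R\mu^k$, so $x\in\cE(\mu)$. This proves Theorem A.

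\section{Proof of Theorem B}

Necessity is contained in Lemma \ref{nec}. Let $E$ be a non-empty Borel set with $\kappa_c(E)=0$, and take $\nu$ and $H$ from Lemma \ref{dec}. Let $A$ be a large constant.

We choose open sets $G_0\supset G_1\supset\dots\supset H$, with $\kappa(G_0)<\infty$, such that for $j\ge1$
\begin{equation}\label{flat}
\int\big(1+\dist(y,G_{j-1}^c)^{-n}\big)\,d\lambda(y)\le(2A)^{-j}
\end{equation}
for each $\lambda\in\cL$ with compact support in $G_j$. To obtain $G_j$ from $G_{j-1}$, set
$$
G_j=\bigcup_{k\ge1}\{y\in V_k:\ \dist(y,G_{j-1}^c)>1/k\},
$$
where the $V_k$ are open sets containing $H$. By \eqref{semi} the left side of \eqref{flat} is at most $C\sum_k(1+k^n)\kappa(V_k)$. Lemma \ref{outer} allows us to make this as small as we wish.

Let $\mu_j\in\cL$ be the measure of Lemma \ref{eik} for $G_j$. The integrand in \eqref{flat} is lower semicontinuous with values in $[1,\infty]$, so \eqref{flat} holds for $\lambda=\mu_j$. In particular
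$$
\mu=\nu+\sum_{j\ge1}A^j\mu_j
$$
is a finite positive measure. It has positive upper density on $E\setminus H$, so $E\setminus H\subset\cE(\mu)$.

Let $x\in H$, $r=\dist(x,G_j^c)$ and $B=B(x,r)$. For $i>j$ we have $\dist(y,G_{i-1}^c)\le r+|y-x|$, and so $\fint_B|R\mu_i|\le C(2A)^{-i}$ by \eqref{size} and \eqref{flat}. For $\nu$ and for the terms with $i<j$ we use that their fields are bounded by $1$. By \eqref{slope},
$$
\fint_B|R\mu|\ge cA^j-\sum_{i=0}^{j-1}A^i-C\ge\Big(c-\frac1{A-1}\Big)A^j-C.
$$
If $A$ is large enough, this tends to infinity with $j$, and thus $T\mu(x)=\infty$. By \eqref{size}, $T\mu$ is finite at each Lebesgue point of $R\mu$. Hence $x\in\cE(\mu)$, and we have proved that $E\subset\cE(\mu)$.

Suppose now that $E$ is closed. We remove the exceptional points outside $E$ by spreading out the mass. For $y\notin E$ let $m_y$ be normalized Lebesgue measure on the ball $B(y,\frac12\dist(y,E))$, and put
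$$
\tilde\mu=\mu|_E+\int_{E^c}m_y\,d\mu(y).
$$
On $E^c$ this measure has a locally bounded density, so $R\tilde\mu$ is continuous there and $\cE(\tilde\mu)\subset E$.

Let $a\in E$. The measure $m_y$ lives on the set $\{x:\frac12|y-a|\le|x-a|\le\frac32|y-a|\}$. Therefore $\tilde\mu(B(a,r))\ge\mu(B(a,2r/3))$. By the mean value property we also have $R_rm_y(a)=K(a-y)$ when $|y-a|\ge2r$, and so
$$
|R_r\tilde\mu(a)-R_r\mu(a)|\le2r^{-n}\mu(B(a,2r)).
$$
These two estimates show that if condition (b) of Lemma \ref{leb} held for $\tilde\mu$ at $a$, it would also hold for $\mu$. Since $a\in\cE(\mu)$, we conclude that $a\in\cE(\tilde\mu)$. Thus $\cE(\tilde\mu)=E$, and Theorem B is proved.

\subsection*{Remark}
Theorem A does not extend to $N\ge3$. Dor\'e and Maleva \cite{DM} constructed a compact set $S\subset\RN$ of Hausdorff dimension one in which every real Lipschitz function on $\RN$ has a point of differentiability. For $N\ge3$ we have $\mathcal H^n(S)=0$, and so $\kappa_c(S)=0$. By Lemma \ref{leb}, a positive measure with $S\subset\cE(\mu)$ cannot have $R\mu$ bounded.

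Next, place a similar copy of $S$ in each ball with rational centre and radius, and let $E$ be the union of the copies. This is a meagre $F_\sigma$ set with $\kappa_c(E)=0$. Suppose that $E=\cE(\mu)$ for some $\mu\ge0$. Then $\RN$ is the union of $E$ and the closed sets $\{T\mu\le k\}$. By Baire's theorem one of the latter contains a ball. On that ball $u_\mu$ is Lipschitz, so it is differentiable at some point of $E$. This contradicts Lemma \ref{leb}.

\section{Divergence sets of Cauchy integrals}

For a finite complex measure $\mu$ in the plane, let $\mathcal D(\mu)$ be the set of points $z$ at which
$$
\mathcal C_r\mu(z)=\int_{|z-w|\ge r}\frac{d\mu(w)}{z-w}
$$
has no limit as $r\to0$. If $\mu\ge0$, then $\mathcal D(\mu)\subset\cE(\mu)$ by Lemma \ref{leb}. The inclusion may be strict, as arc length on a circle shows. When one passes from $\cE(\mu)$ to $\mathcal D(\mu)$, analytic capacity takes the place of continuous analytic capacity.

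\begin{theoremC}
A planar set equals $\mathcal D(\mu)$ for some finite complex measure $\mu$ if and only if it is a $G_{\delta\sigma}$ set of zero analytic capacity. The measure can be chosen positive and with bounded Cauchy integral.
\end{theoremC}

\begin{proof}
The function $r\mapsto\mathcal C_r\mu(z)$ is left continuous. Also, $\mathcal C_r\mu$ is continuous at $z$ unless $|\mu|$ charges the circle $\partial B(z,r)$, which happens for only countably many $r$. So the points $z$ for which $|\mathcal C_r\mu(z)-\mathcal C_\rho\mu(z)|>1/k$ for some $r,\rho<1/m$ form an open set. It follows that $\mathcal D(\mu)$ is a $G_{\delta\sigma}$. By a theorem of Tolsa \cite[Chapter 8]{Tb}, the principal value of the Cauchy integral of any finite complex measure exists almost everywhere with respect to any admissible measure. Hence $\kappa(\mathcal D(\mu))=0$.

Conversely, let $E$ be a $G_\delta$ set with $\kappa(E)=0$, and let $\mu$ be the measure of Step 1 in section 4. Then $\mathcal D(\mu)\subset\cE(\mu)=E$. For $x\in E$, the estimates \eqref{dens}, \eqref{mean} and \eqref{alt} give
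$$
|R_{r_j/2}\,\mu(x)-p_j|\le C\delta.
$$
So $\mathcal D(\mu)=E$ if $\delta$ is small enough.

Finally, write a $G_{\delta\sigma}$ set $E$ with $\kappa(E)=0$ as a disjoint union of $G_\delta$ sets $E_k$. Let $\mu^k$ be the corresponding measures and $\mu=\sum2^{-k}\mu^k$. By \eqref{sum} and Lemma \ref{leb}, the principal value exists for $\mu$ at each point outside $E$, and for $\mu-2^{-k}\mu^k$ at each point of $E_k$. Therefore $\mathcal D(\mu)=E$.
\end{proof}

\end{document}
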